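\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

{\noindent\Large\bf Multi-Interval Gap Probabilities in the Laguerre Unitary Ensemble and Discrete Painlev\'e Equations of Arbitrary Even Order}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hu, Dzhamay and Chen identified the recurrence for the largest eigenvalue distribution of the Laguerre Unitary Ensemble with a discrete Painlev\'e equation on a $D_5^{(1)}$ surface. We extend this result to any number $m$ of gap endpoints or Fisher--Hartwig singularities, where the recurrence has order $2m$. For every $m\geq2$ and all values of the exponents, we construct a smooth projective space of initial conditions and show that the dynamics is a translation on a root sublattice of its Picard lattice. We deduce the exact degrees of all iterates, and we show that the tau functions giving the gap probabilities are irreducible Laurent polynomials. An explicit change of variables turns the recurrence into the standard $D_5^{(1)}$ equation coupled to $m-1$ further pairs of variables.
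\end{abstract}

\section{Introduction}

Sakai's theory \cite{Sak,KNY} describes a second-order discrete Painlev\'e equation by a family of rational surfaces and a translation acting on their Picard lattice. This gives a way to recognize such equations when they arise from orthogonal polynomials \cite{DFS20}. Hu, Dzhamay and Chen \cite{HDC} applied it to the recurrence of Lyu and Chen \cite{LC} for the probability that the Laguerre Unitary Ensemble (LUE) has no eigenvalues in $(t,\infty)$, and found a standard equation of surface type $D_5^{(1)}$. Dzhamay, Filipuk and Stokes \cite{DFS26} recently extended the identification to weights with a factor $|s-t|^{\gamma}$ and determined the symmetry groups in both cases.

These results concern a single moving singularity of the weight. A gap $(t_1,t_2)$ already leads to a recurrence of order four, which is outside Sakai's classification. In this paper we give the geometric description for any number of singularities.

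Let $0=t_0<t_1<\dots<t_m$, let $\gamma_0,\dots,\gamma_m>-1$, put $\gamma=\sum_k\gamma_k$, and consider the weight
\begin{equation}\label{weight}
w(s)=\kappa(s)\,e^{-s}\prod_{k=0}^m|s-t_k|^{\gamma_k},\qquad s>0,
\end{equation}
where $\kappa\not\equiv0$ is a non-negative step function that jumps only at the points $t_k$. Sums over $k$ run from $0$ to $m$ unless stated otherwise. The monic orthogonal polynomials $P_n$ have squared norms $h_n$ and satisfy $zP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}$. The Hankel determinant of $w$ is $\Delta_n=h_0\cdots h_{n-1}$, so that $\beta_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$. If $\gamma_1=\dots=\gamma_m=0$ and $1-\kappa$ is the indicator function of a union of intervals $J$, then $\Delta_n$, divided by its value for $J=\emptyset$, is the probability that the $n\times n$ LUE with parameter $\alpha=\gamma_0$ has no eigenvalues in $J$.

The lowering operator has the form
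\begin{equation}\label{ladder}
P_n'+B_nP_n=\beta_nA_nP_{n-1},\qquad A_n(z)=\sum_k\frac{R_{n,k}}{z-t_k},\quad B_n(z)=\sum_k\frac{r_{n,k}}{z-t_k},
\end{equation}
with $\sum_kR_{n,k}=1$ and $\sum_kr_{n,k}=-n$. Put
\[
\bx_n=[R_{n-1,0}:\dots:R_{n-1,m}]\in\PP^m,\qquad y_{n,k}=-r_{n,k},\qquad S(\bx)=\sum_kx_k,\qquad T(\bx)=\sum_kt_kx_k .
\]
As we recall in the Appendix, these variables satisfy
\begin{equation}\label{rec}
\left\{\begin{aligned}
\bx_{n+1}&=\left[\frac{y_{n,0}(y_{n,0}+\gamma_0)}{x_{n,0}}:\dots:\frac{y_{n,m}(y_{n,m}+\gamma_m)}{x_{n,m}}\right],\\
y_{n,k}+y_{n-1,k}&=-\gamma_k+\left(2n-1+\gamma+\frac{T(\bx_n)}{S(\bx_n)}-t_k\right)\frac{x_{n,k}}{S(\bx_n)},
\end{aligned}\right.
\end{equation}
and $\beta_n=\beta(\bx_n,\by_n)$, where
\[
\beta(\bx,\by)=S(\bx)\sum_k\frac{y_k(y_k+\gamma_k)}{x_k}.
\]
For $m=1$ and $\gamma_1=0$, the variables $x=-x_0/x_1$ and $y=y_1$ turn \eqref{rec} into the recurrence of \cite{HDC}.

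We study \eqref{rec} with arbitrary initial data, arbitrary complex $n$ and $\gamma_k$, and arbitrary distinct complex $t_k$. We regard $\by_n$ as a point of $\YY_n$, where
\[
\YY_\nu=\Big\{[\eta_0:\dots:\eta_m:\eta_\infty]\ \Big|\ \sum_k\eta_k=\nu\eta_\infty\Big\}\simeq\PP^m,\qquad y_k=\eta_k/\eta_\infty .
\]
A birational map of smooth projective varieties is a \emph{pseudo-isomorphism} if neither it nor its inverse contracts a divisor. Such maps induce isomorphisms of Picard lattices, compatibly with composition. A sequence of varieties on which a recurrence acts by pseudo-isomorphisms is called its \emph{space of initial conditions} \cite{CT}. Our main result is that \eqref{rec} has such a space in every dimension.

\begin{theorem}\label{thm:geom}
Let $m\geq2$. There are smooth projective varieties $\X_n$, obtained from $\PP^m\times\YY_n$ by $3m+7$ blowups with smooth irreducible centers, with the following properties.
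\begin{enumerate}[(i)]
\item Each step $\psi:(\bx_n,\by_n)\mapsto(\bx_{n+1},\by_{n+1})$ lifts to a pseudo-isomorphism $\X_n\dashrightarrow\X_{n+1}$.
\item The map $\psi$ preserves the symplectic form $\omega=\sum_kdy_k\wedge d\log x_k$. The anti-canonical divisor $-\dv(\omega^m)$ is effective, and $\psi$ permutes its $2m+6$ components.
\item The two equations in \eqref{rec} act as the simple reflections of $W(A_1^{(1)})$ on a sublattice $\mathbb{Z}\rho_0\oplus\mathbb{Z}\rho_1$ of $\Pic(\X_n)$, and $\psi$ acts on it as the translation
\[
\langle\rho_0,\rho_1\rangle\mapsto\langle\rho_0,\rho_1\rangle+\langle-2,2\rangle\delta,\qquad\delta=\rho_0+\rho_1 .
\]
On the whole Picard lattice $\psi_*^2$ is unipotent. It has a single non-trivial Jordan block, of size three.
\end{enumerate}
\end{theorem}

The geometry determines the complexity of the general solution exactly. By the \emph{bidegree} of a rational map from $\PP^m\times\YY_n$ to a projective space we mean the bidegree of the bihomogeneous polynomials, without a common factor, that define it.

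\begin{theorem}\label{thm:deg}
Let $m\geq2$ and $j\in\mathbb{Z}$.
\begin{enumerate}[(i)]
\item As functions of $(\bx_n,\by_n)$, the iterates have bidegrees
\[
\deg\bx_{n+j}=\big((m+1)j^2-2j+1,\ 2j^2\big),\qquad
\deg\by_{n+j}=\big((m+1)j^2+(m-1)j,\ 2j^2+2j+1\big).
\]
In particular, the algebraic entropy of \eqref{rec} is zero.
\item Define $\tau_{-1}=S(\bx_n)$, $\tau_0=1$, and $\tau_{j+1}\tau_{j-1}=\beta(\bx_{n+j},\by_{n+j})\,\tau_j^2$. Then
\[
\tau_j=\frac{N_j(\bx_n,\by_n)}{(x_{n,0}\cdots x_{n,m})^{j(j+1)/2}},
\]
where the $N_j$, $j\neq0$, are irreducible and pairwise coprime polynomials. The polynomial $N_j$ is homogeneous of degree $\frac12(m+1)j(j+1)-j$ in $\bx_n$ and has degree $j(j+1)$ in $y_{n,1},\dots,y_{n,m}$.
\item For the weight \eqref{weight} and integers $n,j\geq1$ we have
\[
\Delta_{n+j}=\Delta_n\left(\frac{\Delta_n}{\Delta_{n-1}}\right)^{j}\tau_j\Big|_{x_{n,k}=R_{n-1,k},\ y_{n,k}=-r_{n,k}},
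\]
provided that $R_{i,k}\neq0$ for all $k$ and $n-1\leq i\leq n+j-2$.
\end{enumerate}
\end{theorem}

The change of variables of \cite{HDC} also extends to all $m$. A common shift of the $t_k$ does not affect \eqref{rec}, so we may take $t_0=0$. A bar denotes the shift $n\mapsto n+1$.

\begin{theorem}\label{thm:coord}
Let $m\geq1$, $t_0=0$, $t_1=t$, and $\sigma_k=-S(\bx)y_k/x_k$. The birational change of variables
\begin{equation}\label{change}
q=\frac{\sigma_1-\sigma_0}{t},\qquad p=\frac{\sigma_0}{q},\qquad q_k=\frac{q\,x_k}{S(\bx)},\qquad p_k=\frac{\sigma_k-\sigma_0}{q}\qquad(2\leq k\leq m)
\end{equation}
gives $\omega=dq\wedge dp+\sum_{k\geq2}dq_k\wedge dp_k$ and transforms \eqref{rec} into
\begin{equation}\label{coupled}
\left\{\begin{aligned}
\bar q+q&=1-\frac{a_2}{p}-\frac{a_0}{p+t}+\sum_{k\geq2}\frac{q_kp_k(p_k-t)-\gamma_k(p+p_k)}{p(p+t)},\\
\bar p+p&=-t+\frac{\bar a_1}{\bar q}+\frac{\bar a_3}{\bar q-1}+\sum_{k\geq2}\frac{\bar q_k(\bar p_k-t_k)}{\bar q(\bar q-1)},\\
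\bar q_k&=\frac{\bar q}{\bar q-1}\,\frac{(p+p_k)\big(q_k(p+p_k)-\gamma_k\big)}{p(p+t)},\qquad
\bar q\,\bar p_k=t_k+(\bar q-1)\frac{(p+t)p_k}{p+p_k},
\end{aligned}\right.
\end{equation}
where $a_0=n+\gamma_0$, $a_1=-n$, $a_2=n+\gamma_1$, and $a_3=1-n-\gamma$.
\end{theorem}

\begin{remark}
For $m=1$ the sums and the last line of \eqref{coupled} are absent, and we get the standard equation \cite[(8.23)]{KNY}. This case of Theorem~\ref{thm:coord} is the main theorem of \cite{HDC} if $\gamma_1=0$, and it is the identification of \cite{DFS26} for general $\gamma_1$. Theorems \ref{thm:geom} and \ref{thm:deg} need no genericity assumption. This matters here, since gap probabilities correspond to the special values $\gamma_1=\dots=\gamma_m=0$.
\end{remark}

The recurrence itself and its isomonodromic origin are known. For several jumps, Lyu, Chen and Xu \cite{LCX} derived difference equations for $R_{n,k}$ and $r_{n,k}$, together with a Lax pair and a coupled Painlev\'e V system. Ladder operators with root-type singularities are given in \cite{LL}, and Witte \cite{Wit} obtained discrete Garnier equations from weights on the unit circle. In this language $\psi$ is a Schlesinger transformation of a degenerate Garnier system. Non-compact phase spaces for Garnier systems in any number of variables were constructed by Kimura \cite{Kim} and, as moduli spaces of connections, in \cite{IIS,IS}.

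The closest earlier work on the geometry is by Takenawa \cite{Tak24}. He lifted the B\"acklund transformations of the four-dimensional Garnier system, with generic parameters, to pseudo-isomorphisms of blowups of $\PP^2\times\PP^2$. Our compactification and our centers, except for the last three in the cascade of Lemma~\ref{lem:cascade}, are analogues of his. In arbitrary dimension, Dzhamay, Stokes and Willox \cite{DSW} constructed spaces of initial conditions and proved quadratic degree growth for autonomous reductions of the discrete KdV equation. To our knowledge, neither a projective space of initial conditions nor the exact degrees were known for \eqref{rec} for any $m\geq2$. We do not determine the full symmetry group of the family $\X_n$.

\section{The Identification Procedure}

We keep the order of steps of \cite{DFS20,HDC}. We assume $m\geq2$, except in Section~\ref{sec:coord}.

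\subsection{The Singularity Structure}

We split $\psi$ into two half-maps. For $\nu,\mu\in\mathbb{C}$ put $c=\nu+\mu+\gamma$ and define
\begin{alignat*}{2}
\psi_1&:\PP^m\times\YY_\nu\dashrightarrow\PP^m\times\YY_\nu,\quad(\bx,\by)\mapsto(\hat\bx,\by),&\qquad
\hat x_k&=\frac{y_k(y_k+\gamma_k)}{x_k},\\
\psi_2&:\PP^m\times\YY_\nu\dashrightarrow\PP^m\times\YY_\mu,\quad(\bx,\by)\mapsto(\bx,\tilde\by),&
\tilde y_k&=-y_k-\gamma_k+\Big(c+\frac TS-t_k\Big)\frac{x_k}{S}.
\end{alignat*}
Each map is inverted by the same formula. We construct varieties $\X_{\nu,\mu}$ and put $\X_n=\X_{n,n-1}$, so that $\psi$ is the composition
\[
\X_{n,n-1}\overset{\psi_1}{\dashrightarrow}\X_{n,n+1}\overset{\psi_2}{\dashrightarrow}\X_{n+1,n}.
\]

The blowups come in three groups. First, let $\BB$ be the blowup of $\PP^m$ at its $m+1$ coordinate points, and let $\X^0=\BB\times\YY_\nu$. We denote by $G_k$ the exceptional divisor over the $k$-th coordinate point, and by $D_k$, $D_\infty$, $F_0$ the proper transforms of $\{x_k=0\}$, $\{\eta_\infty=0\}$, $\{S=0\}$. A prime divisor keeps its name under later blowups. Note that $F_0$ is disjoint from all $G_k$.

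The second group resolves the contraction of $\{S=0\}$ by $\psi_2$. For $i=1,\dots,4$, let $Z_i\subset\X^{i-1}$ be the closure of the image of the generic point of $\{S=0\}\subset\PP^m\times\YY_\mu$ under $\psi_2$. Let $\X^i$ be the blowup of $\X^{i-1}$ along $Z_i$, with exceptional divisor $F_i$. We will find coordinates in which this whole cascade is monomial.

At any point of the hyperplane $S=0$ at least two of the $x_k$ are non-zero. Renumber so that $x_0x_1\neq0$, normalize $x_0=1$, and use $S$ and $\bx'=(x_2,\dots,x_m)$ as coordinates. Fix constants $\epsilon_k$, to be chosen as needed, and put $\nu'=\nu+\sum_k\epsilon_k$. Since $t_0\neq t_1$, the equations
\begin{equation}\label{uv}
y_k+\epsilon_k=x_k(u-t_kv)+\xi_k,\qquad\xi_0=\xi_1=0,
\end{equation}
define new variables $u$, $v$, $\xi=(\xi_2,\dots,\xi_m)$. They satisfy $Su-Tv+\sum_k\xi_k=\nu'$, so $(u,\xi)$ are affine coordinates on $\YY_\nu$ wherever $T\neq0$. The map $\psi_2$ becomes
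\begin{equation}\label{psi2}
\tilde u=-u^\circ,\qquad\tilde\xi=-\xi,\qquad\text{where}\quad u^\circ=u-\frac{T}{S^2}-\frac cS,
\end{equation}
up to additive regular functions of $\bx$, which vanish if $\epsilon_k=\gamma_k/2$ for all $k$.

At infinity we put $Y=1/u$, $b=v/u$, and $\zeta=\xi/u$. The constraint now reads
\begin{equation}\label{constraint}
S=Tb+\chi,\qquad\chi=\nu'Y-\sum_k\zeta_k .
\end{equation}
Near $Y=b=\zeta=0$ it can be solved for $S$, even where $T=0$. Thus $(\bx',b,\zeta,Y)$ are local coordinates on $\X^0$, and so are $(\bx',b,\zeta,L)$, where
\begin{equation}\label{L}
L=Y-Tb^2-2b\chi+cbY .
\end{equation}
Substituting \eqref{constraint} gives the identity
\begin{equation}\label{Lambda}
\Lambda:=YS^2u^\circ=S^2-TY-cSY=-TL+\chi(\chi-cY).
\end{equation}

\begin{lemma}\label{lem:cascade}
\begin{enumerate}[(i)]
\item The centers $Z_i$ are smooth and irreducible. The first one is
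\[
Z_1=\{S=0,\ \eta_\infty=0,\ [\eta_0:\dots:\eta_m]=\bx\}.
\]
Over a neighborhood of any of its points,
\[
Z_1=\{b=\zeta=L=0\},\quad Z_2=F_1\cap\{\zeta=L=0\},\quad Z_3=F_2\cap\{L=0\},\quad Z_4=F_3\cap\{L=0\},
\]
where in the last three formulas the braces denote proper transforms. The order of vanishing along $F_4$ is the monomial valuation that gives $b,\zeta_k,L$ the weights $1,2,4$.
\item Put $(\phi_0,\dots,\phi_4)=(u,\ Su,\ S^2u,\ Su^\circ,\ u^\circ)$. At the generic point of $F_i$, $0\leq i\leq4$, the function $S$ is a local equation of $F_i$, and $(\bx',\xi,\phi_i)$ restrict to birational coordinates on $F_i$. The function $Y$ vanishes to orders $1,2,2,2$ along $F_1,\dots,F_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At the generic point of $\{S=0\}\subset\PP^m\times\YY_\mu$ we have $T\neq0$, and by \eqref{psi2} the functions $(S,\bx',u^\circ,\xi)$ pull back to local coordinates there. In these coordinates $Y=S^2/T+O(S^3)$, $\chi=Y(\nu'-\sum\xi_k)$, and $b=S/T+O(S^2)$. With \eqref{Lambda} this gives
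\[
\frac{\zeta}{b^2}=T\xi+O(S),\qquad
\frac{L}{b^4}=-T^2u^\circ+T\Big(\nu'-\sum\xi_k\Big)\Big(\nu'-c-\sum\xi_k\Big)+O(S).
\]
So $b$ is a local equation of this divisor, and $(\bx',\zeta/b^2,L/b^4)$ are birational coordinates on it. Its successive images are therefore the stated ones, as we read off in the following charts of $\X^1,\dots,\X^4$ (the coordinates $\bx'$ are omitted):
\[
\Big(b,\frac\zeta b,\frac Lb\Big),\qquad\Big(b,\frac\zeta{b^2},\frac L{b^2}\Big),\qquad
\Big(b,\frac\zeta{b^2},\frac L{b^3}\Big),\qquad\Big(b,\frac\zeta{b^2},\frac L{b^4}\Big).
\]
These blowups do not involve $\bx'$, so taking closures gives the same description over the points where $T=0$. Each center is an intersection of components of a simple normal crossings divisor, namely the total transform of the coordinate hyperplanes. Hence it is smooth. It is irreducible by definition, and the last chart gives the valuation.

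(ii) The claim is clear for $F_0$ and was just proved for $F_4$. We have $\xi=\zeta/Y$. On $F_1$, \eqref{constraint} and \eqref{L} give $Y/b=L/b$ and $\phi_1=S/Y=Tb/L+\nu'-\sum\xi_k$. On $F_2$ they give $S/b=T$ and $Y/b^2=T+L/b^2$, so $\phi_2=T^2/(T+L/b^2)$. On $F_3$ they give $S/b=T$ and $Y/b^2=T$, and then \eqref{Lambda} gives $\phi_3=\Lambda/(SY)=-L/(Tb^3)$. In each case the passage from the chart coordinates to $(\bx',\xi,\phi_i)$ is birational.
\end{proof}

For the third group, let $C_k,C_k'\subset\X^4$ be the proper transforms of $\{x_k=0,\ y_k=0\}$ and $\{x_k=0,\ y_k=-\gamma_k\}$. Both are divisors in $D_k$. For $k=0,\dots,m$ in turn, we blow up $C_k$, which leaves $D_k$ unchanged up to isomorphism, and then the copy of $C_k'$ in the proper transform of $D_k$. We call the exceptional divisors $E_k$ and $E_k'$. If $\gamma_k=0$, the second center is $D_k\cap E_k$. The resulting variety is $\X_{\nu,\mu}$, and the total number of blowups is $(m+1)+4+2(m+1)=3m+7$.

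\begin{lemma}\label{lem:smooth}
All centers in the third group are smooth and irreducible. Hence $\X_{\nu,\mu}$ is smooth and projective.
\end{lemma}

\begin{proof}
Choose one of $C_k,C_k'$ for each $k$ in some set of indices, and accordingly put $\epsilon_k=0$ or $\epsilon_k=\gamma_k$. We claim that the chosen subvarieties of $\X^4$ are smooth and meet transversally.

Away from $Z_1$ we work on $\BB\times\YY_\nu$. The $D_k$ have normal crossings, at most $m$ of them pass through a point, and any $m$ of the forms $\eta_k+\epsilon_k\eta_\infty$ are independent on $\YY_\nu$. This proves the claim there. Near a point of $Z_1$ only indices $k\geq2$ occur, and by \eqref{uv} the chosen subvarieties are $\{x_k=\zeta_k=0\}$. By Lemma~\ref{lem:cascade}(i), their proper transforms are cut out by disjoint pairs of components of a simple normal crossings divisor. This completes the proof of the claim.

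The same property persists for the indices $l>k$ after the two blowups with index $k$. Indeed, let $V$ be an intersection of chosen subvarieties with indices $l>k$. It is transversal to $C_k$ and to $C_k'$. The image of the differential of a blowup map contains the tangent space of the center. So the local equations of $V$ still have independent differentials after $C_k$ is blown up. Their restrictions to the copy of $C_k'$ also have independent differentials, because this copy projects isomorphically onto $C_k'$. The same argument therefore applies to the second blowup. In particular, the preimages of $C_l$ and $C_l'$ are smooth and coincide with their proper transforms. The lemma follows by induction on $k$.
\end{proof}

\subsection{The Induced Mapping on $\Pic(\X)$}

\begin{lemma}\label{lem:psi2}
The map $\psi_2:\X_{\nu,\mu}\dashrightarrow\X_{\mu,\nu}$ is a pseudo-isomorphism. It preserves $D_k$, $G_k$, $D_\infty$ and sends $F_i$ to $F_{4-i}$. It exchanges $E_k$ and $E_k'$ if $\gamma_k\neq0$, and preserves each of them if $\gamma_k=0$.
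\end{lemma}

\begin{proof}
Over $\{S\neq0\}\subset\BB$ the map is an isomorphism of $\PP^m$-bundles that preserves $D_\infty$. On $D_k$ it gives $\tilde y_k=-y_k-\gamma_k$, so it exchanges $C_k$ and $C_k'$. This accounts for all prime divisors except $F_0,\dots,F_4$. For these, take $\epsilon_k=\gamma_k/2$. By \eqref{psi2} we have $\tilde\xi=-\xi$, $\tilde\phi_{4-i}=-\phi_i$ for $i\neq2$, and $\tilde\phi_2=T+cS-\phi_2$. By Lemma~\ref{lem:cascade}(ii), $F_i$ is mapped birationally onto $F_{4-i}$. The inverse map has the same form.
\end{proof}

The next lemma is where the evolution of the parameters is determined.

\begin{lemma}\label{lem:psi1}
If $\mu+\hat\mu=2\nu$, then $\psi_1:\X_{\nu,\mu}\dashrightarrow\X_{\nu,\hat\mu}$ is a pseudo-isomorphism. It preserves $D_\infty,F_1,\dots,F_4$ and exchanges $D_k$ with $G_k$. If $\gamma_k\neq0$, it exchanges $E_k$ and $E_k'$ with the proper transforms of $\{y_k=0\}$ and $\{y_k=-\gamma_k\}$, respectively. If $\gamma_k=0$, it preserves $E_k$ and exchanges $E_k'$ with the proper transform of $\{y_k=0\}$.
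\end{lemma}

\begin{proof}
Since $\psi_1$ is an involution, it suffices to show that it contracts no divisor.

\emph{Step 1.} Over the open subset of $\YY_\nu$ where all $\eta_k(\eta_k+\gamma_k\eta_\infty)\neq0$, the map is the standard Cremona transformation followed by a diagonal scaling. This is a pseudo-automorphism of $\BB$ that exchanges $D_k$ and $G_k$. It remains to consider $F_1,\dots,F_4$ and the divisors that lie over the hyperplanes $y_k=0$ and $y_k=-\gamma_k$.

\emph{Step 2.} Since $m\geq2$, such hyperplanes with different indices $k$ are distinct. Let $\ell\in\{1,2\}$ be the order of vanishing of $y_k(y_k+\gamma_k)$ along $y_k=0$. Normalize $x_l=\hat x_l=1$ for some $l\neq k$. There are $\ell+1$ prime divisors over this hyperplane. The $i$-th of them, $0\leq i\leq\ell$, has local equation $y_k$ in the chart where $x_k$ is replaced by $x_k/y_k^i$. Up to factors that are units at the generic point of the hyperplane,
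\[
\hat x_k/y_k^{\ell-i}=(x_k/y_k^i)^{-1},\qquad\hat x_j=x_j^{-1}\quad(j\neq k).
\]
So the $i$-th divisor is mapped birationally onto the $(\ell-i)$-th. The hyperplane $y_k=-\gamma_k$ is treated in the same way.

\emph{Step 3.} At the generic point of $Z_1$, all $x_k$ and $T$ are units and $\hat\bx=[\eta_k^2/x_k]=\bx$. So $\psi_1$ induces an automorphism of the local ring of $\X^0$ at this point. Write $O_j$ for a function that vanishes to order at least $j$ along $F_4$. Thus
\[
b,\,S=O_1,\qquad Y,\,\zeta_k,\,\chi=O_2,\qquad Y-Sb=O_3,\qquad L,\,\Lambda=O_4 .
\]
Take $\epsilon_k=\gamma_k/2$, put $\hat c=\nu+\hat\mu+\gamma$, and use hats for functions pulled back from the target. Rescaling $\bx$ by a unit leaves $b$ unchanged and multiplies $S,T,Y,\zeta,\chi,L$ by that unit. We may therefore use the representative
\[
\hat x_k=\frac{Y^2y_k(y_k+\gamma_k)}{x_k}=\frac{(x_k+d_k)^2}{x_k}+O_4,\qquad d_k=\zeta_k-t_kx_kb .
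\]
Since $\by$ is unchanged, \eqref{uv} gives
\[
x_k+d_k=(Y/\hat Y)\big(\hat x_k(1-t_k\hat b)+\hat\zeta_k\big).
\]
For $k=0,1$ this says that $(Y/\hat Y)(1-t_k\hat b)=1+t_kb+O_2$. Hence $\hat Y=Y(1+O_2)$ and $\hat b=-b+O_2$. The equations with $k\geq2$ then give $\hat\zeta_k=O_2$.

Put $T_2=\sum_kt_k^2x_k$. By \eqref{constraint} we have $\sum_kd_k=\nu'Y-S$, and so
\[
\hat S=-S+2\nu'Y+T_2b^2+O_3,\qquad\hat T=T-2T_2b+O_2 .
\]
It follows that
\begin{equation}\label{key}
\begin{aligned}
\hat\Lambda=\hat S^2-\hat T\hat Y-\hat c\hat S\hat Y
&=\Lambda+(c+\hat c-4\nu')SY+2T_2b(Y-Sb)+O_4\\
&=(\mu+\hat\mu-2\nu)SY+O_4 .
\end{aligned}
\end{equation}
By our assumption $\hat\Lambda=O_4$, and then $\hat L=O_4$ by \eqref{Lambda}.

Thus $\hat b,\hat\zeta_k,\hat L$ vanish along $F_4$ to orders at least $1,2,4$. The valuation of $F_4$ on the target is monomial with these weights, so pulling back by $\psi_1$ does not decrease the order of any element of the local ring. The same holds for the inverse map, so $\psi_1$ identifies the two valuations. Since $Z_1,\dots,Z_4$ are the successive centers of this valuation, $\psi_1$ lifts to an isomorphism of each $\X^i$ over the generic point of $Z_1$. It therefore sends $F_i$ to $F_i$ for $i=1,\dots,4$.
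\end{proof}

Lemmas \ref{lem:cascade}--\ref{lem:psi1} prove Theorem~\ref{thm:geom}(i).

\begin{remark}
If $\mu+\hat\mu\neq2\nu$, then by \eqref{key} the function $\hat\phi_3$ is a non-zero constant on $F_4$, and $F_4$ is contracted into $F_3$. So the linear dependence of \eqref{rec} on $n$ is forced on this family of varieties.
\end{remark}

The lattice $\Pic(\X_{\nu,\mu})$ has rank $3m+9$. A basis consists of the hyperplane classes $\cH_x,\cH_y$ and the classes $\cG_k,\cF_i,\cE_k,\cE_k'$ of the total transforms of the exceptional divisors. We use it to identify the lattices for all parameter values. Put $\cG=\sum_k\cG_k$, $\cF=\cF_1+\dots+\cF_4$, and $\cE=\sum_k(\cE_k+\cE_k')$. By construction,
\begin{equation}\label{classes}
\begin{gathered}
{}[D_k]=\cH_x-\cG+\cG_k-\cE_k-\cE_k',\qquad[G_k]=\cG_k,\qquad[D_\infty]=\cH_y-\cF_1-\cF_2,\\
[F_0]=\cH_x-\cF_1,\qquad[F_i]=\cF_i-\cF_{i+1}\quad(i=1,2,3),\qquad[F_4]=\cF_4 .
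\end{gathered}
\end{equation}
Define
\[
\rho_0=(m-1)(\cH_x-\cG)+2\cH_y-\cE,\qquad\rho_1=2\cH_x-\cF .
\]

\begin{lemma}\label{lem:pic}
If all $\gamma_k\neq0$, the half-maps act as follows and fix the remaining basis elements:
\begin{align*}
\psi_{1*}:&\quad\cH_x\mapsto\cH_x+\rho_0,\qquad\cG_k\mapsto[D_k],\qquad\cE_k\mapsto\cH_y-\cE_k,\qquad\cE_k'\mapsto\cH_y-\cE_k';\\
\psi_{2*}:&\quad\cH_y\mapsto\cH_y+\rho_1,\qquad\cF_i\mapsto\cH_x-\cF_{5-i},\qquad\cE_k\leftrightarrow\cE_k' .
\end{align*}
For each $k$ with $\gamma_k=0$, both maps are composed with the transposition $\cE_k\leftrightarrow\cE_k'$. The map $\psi_*=\psi_{2*}\psi_{1*}$ is the same for all parameter values.
\end{lemma}

\begin{proof}
Apply Lemmas \ref{lem:psi2} and \ref{lem:psi1} to \eqref{classes}. For $\psi_2$, the class $\cH_x=\sum_{i=0}^4[F_i]$ is fixed, the reversal of the $F_i$ gives the images of the $\cF_i$, and the invariance of $D_\infty$ gives the image of $\cH_y$.

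For $\psi_1$, the classes $\cF_i$ and $[D_\infty]$ are fixed, and hence so is $\cH_y$. The proper transform of $\{y_k=0\}$ has class $\cH_y-\cE_k$, and for $\gamma_k\neq0$ that of $\{y_k=-\gamma_k\}$ has class $\cH_y-\cE_k'$. This gives the images of $\cE_k$ and $\cE_k'$ in both cases. The class $\cH_x=[D_0]+\sum_{k\geq1}\cG_k+\cE_0+\cE_0'$ then goes to
\[
\cG_0+\sum_{k\geq1}[D_k]+2\cH_y-\cE_0-\cE_0'=\cH_x+\rho_0 .
\]
The transpositions commute with both displayed maps, so they cancel in $\psi_*$.
\end{proof}

\subsection{The Anti-Canonical Divisor}

The following lemma replaces the determination of the surface type and proves Theorem~\ref{thm:geom}(ii). The form $\omega$ is well defined because $\sum_kdy_k=0$.

\begin{lemma}\label{lem:K}
We have $\psi_1^*\omega=\psi_2^*\omega=-\omega$, and
\begin{equation}\label{K}
-\dv(\omega^m)=\sum_k(D_k+G_k)+(m+1)D_\infty+F_1+2F_2+F_3 .
\end{equation}
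The map $\psi$ exchanges $D_k$ with $G_k$ and $F_1$ with $F_3$, and it preserves $D_\infty$ and $F_2$.
\end{lemma}

\begin{proof}
For $\psi_1$ the first claim holds because $x_k\hat x_k$ depends only on $y_k$. For $\psi_2$, normalize $S=1$. Then $\sum_k(y_k+\tilde y_k)\,d\log x_k=-\sum_k\gamma_k\,d\log x_k-dT$, which is closed.

The form $\omega^m$ is a constant multiple of $\bigwedge_{k\geq1}dy_k\wedge d\log(x_k/x_0)$. On $\X^0$ it has simple poles along $D_k$ and $G_k$, a pole of order $m+1$ along $D_\infty$, and no other poles or zeros. Each center in the third group has codimension two and lies on exactly one polar component, $D_k$. So the order of $\omega^m$ along $E_k$ and $E_k'$ is zero. Over the generic point of $S=0$, the form is a unit times $dS\wedge d\bx'\wedge du\wedge d\xi$. By Lemma~\ref{lem:cascade}(ii), its pole orders along $F_0,\dots,F_4$ are $0,1,2,1,0$. The last claim follows from Lemmas \ref{lem:psi2} and \ref{lem:psi1}.
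\end{proof}

\begin{remark}
For $m=1$ there are no divisors $G_k$, and \eqref{K} becomes the $D_5^{(1)}$ configuration $D_0+D_1+2D_\infty+2F_2+F_1+F_3$. If $\gamma_k=0$, then $\cE_k-\cE_k'$ is the class of the prime divisor $E_k$, which does not occur in \eqref{K}. Thus each gap endpoint contributes an analogue of the nodal curve of \cite{HDC,DFS26}.
\end{remark}

\subsection{The Symmetry Roots and the Translation}

\begin{proof}[Proof of Theorem~\ref{thm:geom}(iii)]
By Lemma~\ref{lem:pic},
\[
\psi_{1*}:\langle\rho_0,\rho_1\rangle\mapsto\langle-\rho_0,\ \rho_1+2\rho_0\rangle,\qquad
\psi_{2*}:\langle\rho_0,\rho_1\rangle\mapsto\langle\rho_0+2\rho_1,\ -\rho_1\rangle .
\]
These are the simple reflections of $W(A_1^{(1)})$, and their product is the stated translation.

The map $\psi_*^2$ fixes the $2m+6$ components of \eqref{K} and the $m+1$ classes $\cE_k-\cE_k'$. By \eqref{classes}, these classes together with $\cH_x$ and $\cF_4$ span $\Pic(\X_n)\otimes\mathbb{Q}$. So $\psi_*^2-1$ has rank at most two. On the other hand, $\psi_*\cH_x=\cH_x+\rho_1+\delta$, and hence $\psi_*^2-1$ acts by
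\[
\cH_x\mapsto2\rho_1+4\delta\mapsto8\delta\mapsto0 .
\]
This chain accounts for the whole rank, which gives the Jordan form.
\end{proof}

For $m=1$, in the final $A_3^{(1)}$ root basis of \cite{HDC}, we have $\rho_0=\alpha_0+\alpha_2$ and $\rho_1=\alpha_1+\alpha_3$. So our translation agrees with the translation $\langle-1,1,-1,1\rangle\delta$ found there. For $m\geq2$ the null root is no longer the anti-canonical class, since \eqref{K} has class $\delta+(m-1)[D_\infty]$.

\subsection{The Degrees and the Tau Functions}

We use two ideas from the theory of surfaces: degrees can be read off from the Picard lattice \cite{Tak01}, and tau functions are defining polynomials of the images of an exceptional divisor (see \cite{KNY}). The link between singularity confinement, the Laurent property and coprimeness is discussed in \cite{KMT}.

Let $\Theta_j$ be the prime divisor on $\X_n$ that corresponds to $F_4\subset\X_{n+j}$ under $j$ steps of the dynamics. Then $\Theta_0=F_4$. Also $\Theta_{-1}=F_0$, because $\psi$ sends $F_4$ to $F_0$. By Lemma~\ref{lem:K}, no $\Theta_j$ is a component of \eqref{K}.

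\begin{lemma}\label{lem:beta}
On $\X_n$ we have
\[
\dv\beta=\Theta_1-2\Theta_0+\Theta_{-1}-\sum_k(D_k+G_k)-2D_\infty-2F_2-2F_3 .
\]
\end{lemma}

\begin{proof}
Write $\beta=f\cdot(f\circ\psi_1)\cdot y_0(y_0+\gamma_0)$ with $f=S/x_0$. Put $E=E_0+E_0'$ if $\gamma_0\neq0$, and $E=E_0+2E_0'$ if $\gamma_0=0$. Lemma~\ref{lem:cascade}(ii), Lemma~\ref{lem:psi1} and the equality $\psi_1^*F_0=\psi^*F_4=\Theta_1$ give
\begin{align*}
\dv f&=\Theta_{-1}+F_1+\dots+F_4-D_0-\textstyle\sum_{k\geq1}G_k-E,\\
\dv(f\circ\psi_1)&=\Theta_1+F_1+\dots+F_4-G_0-\textstyle\sum_{k\geq1}D_k-\psi_1^*E,\\
\dv\big(y_0(y_0+\gamma_0)\big)&=E+\psi_1^*E-2(D_\infty+F_1+2F_2+2F_3+2F_4).
\end{align*}
Adding these three divisors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $N_j$ be a bihomogeneous equation of the push-forward of $\Theta_j$ to $\PP^m\times\YY_n$. It is constant if $\Theta_j$ is exceptional, and irreducible otherwise. It is not divisible by $\eta_\infty$ or by any $x_k$. We take $N_{-1}=S$ and $N_0=1$.

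Apply Lemma~\ref{lem:beta} on $\X_{n+j}$, transport the result to $\X_n$, and push it forward. By Lemma~\ref{lem:K}, the transport preserves $\sum_k(D_k+G_k)$ and $D_\infty$, and it permutes the exceptional divisors $F_1,F_2,F_3$. After fixing the scalar factors of the $N_j$ successively, we get
\begin{equation}\label{betaN}
\beta(\bx_{n+j},\by_{n+j})=\frac{N_{j+1}N_{j-1}}{N_j^2\;x_0\cdots x_m\,\eta_\infty^2}.
\end{equation}
So the second difference of $\deg N_j$ is $(m+1,2)$. With the initial values $(1,0)$ and $(0,0)$ this gives
\[
\deg N_j=\Big(\tfrac12(m+1)j(j+1)-j,\ j(j+1)\Big).
\]
These bidegrees are pairwise distinct, and they are non-zero for $j\neq0$. Hence the $N_j$ with $j\neq0$ are irreducible and pairwise coprime. Putting $\eta_\infty=1$ in \eqref{betaN} proves (ii).

The linear systems that define $\bx_{n+j}$ and $\by_{n+j}$ on $\X_{n+j}$ have no base points. Their transports to $\X_n$ by a pseudo-isomorphism therefore have no fixed components. So the required bidegrees are those of the push-forwards of the transported classes. Since
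\[
\cH_x=[F_0+F_1+F_2+F_3+F_4],\qquad\cH_y=[D_\infty+F_1+2F_2+2F_3+2F_4],
\]
they equal $\deg(N_{j-1}N_j)$ and $\deg(\eta_\infty N_j^2)$. This proves (i).

In (iii), the assumption on the $R_{i,k}$ and the positivity of the $\beta_i$ ensure that all steps involved are regular at the given point. Hence $\beta(\bx_{n+i},\by_{n+i})$ takes the value $\beta_{n+i}$ there for $0\leq i<j$. The sequences $\tau_i$ and $\Delta_{n+i}\Delta_{n-1}^i/\Delta_n^{i+1}$ then satisfy the same second-order recurrence, and both equal $1$ for $i=-1,0$. The second sequence is positive, so they coincide for $i\leq j$.
\end{proof}

\subsection{The Change of Coordinates}\label{sec:coord}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Use the formulas for $q_k,p_k$ in \eqref{change} also for $k=0,1$. Then $p_0=0$, $p_1=t$, $\sigma_k=q(p+p_k)$, and
\begin{equation}\label{inverse}
\bx=[q_0:\dots:q_m],\qquad y_k=-q_k(p+p_k),\qquad\sum_kq_k=q,\qquad\sum_kq_k(p+p_k)=-n .
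\end{equation}
The last two equations are linear in $q_0,q_1$ and determine them. So \eqref{inverse} is a rational inverse of \eqref{change}. It gives $\omega=\sum_kdq_k\wedge d(p+p_k)$, which is the stated form.

The first equation of \eqref{rec} says that
\begin{equation}\label{step1}
\frac{\bar q_k}{\bar q}=-\frac{\sigma_k(y_k+\gamma_k)}{\beta}=\frac q\beta\,(p+p_k)\big(q_k(p+p_k)-\gamma_k\big).
\end{equation}
Dividing the second equation, taken at $n+1$, by $-\bar q_k/\bar q$, we get
\begin{equation}\label{step2}
\bar\sigma_k+\frac{\beta}{\sigma_k}=t_k-(2n+1+\gamma)-\frac1{\bar q}\sum_lt_l\bar q_l .
\end{equation}
Subtracting the equation with $k=0$ gives $\bar q\bar p_k=t_k+\beta p_k/\big(qp(p+p_k)\big)$. For $k=1$ this is
\begin{equation}\label{betaqp}
\beta=(\bar q-1)\,qp(p+t).
\end{equation}
Eliminating $\beta$ from the expressions for $\bar q_k$ and $\bar p_k$ gives the last line of \eqref{coupled}.

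Next, sum \eqref{step1} over $k$, using \eqref{inverse} and the identity
\[
(p+p_k)^2=p_k(p_k-t)+(2p+t)(p+p_k)-p(p+t).
\]
The result is
\[
\frac\beta q=-qp(p+t)-a_0p-a_2(p+t)+\sum_{k\geq2}\big(q_kp_k(p_k-t)-\gamma_k(p+p_k)\big).
\]
By \eqref{betaqp}, this is the first line of \eqref{coupled}.

Finally, \eqref{inverse} at $n+1$ gives $\sum_lt_l\bar q_l=-(n+1)-\bar q\bar p-\sum_{k\geq2}\bar q_k(\bar p_k-t_k)$. So \eqref{step2} with $k=0$ becomes
\[
(\bar q-1)(\bar p+p+t)=-(2n+1+\gamma)+\frac1{\bar q}\Big(n+1+\sum_{k\geq2}\bar q_k(\bar p_k-t_k)\Big),
\]
which is the second line. The system \eqref{coupled} determines all barred variables, so it is equivalent to \eqref{rec}.
\end{proof}

For $m=1$, \eqref{inverse} gives $-x_0/x_1=(q(p+t)+n)/(qp+n)$ and $y_1=(p+t)(qp+n)/t$. This is the change of variables of \cite{HDC}.

\appendix
\section{Ladder Operators for the Laguerre Weight with Several Singularities}

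For completeness we derive \eqref{ladder} and \eqref{rec} for all $\gamma_k>-1$. The argument is the classical one for semi-classical weights \cite{Mag}; see also \cite{CI,LCX,LL}. Put
\[
W(z)=\prod_k(z-t_k),\qquad g(z)=1-\sum_k\frac{\gamma_k}{z-t_k},\qquad\nabla=\frac d{dz}+g,\qquad
Q_n(z)=\int_0^\infty\frac{P_n(s)w(s)}{z-s}\,ds .
\]
We use the standard properties of $Q_n$. For $n\geq1$ it satisfies the same three-term recurrence as $P_n$, and $P_nQ_{n-1}-P_{n-1}Q_n=h_{n-1}$. The difference $Q_n-P_nQ_0$ is a polynomial. As $z\to-\infty$, $Q_n$ has a differentiable asymptotic expansion with leading term $h_nz^{-n-1}$.

The function $Ww$ is absolutely continuous, vanishes at every $t_k$, and satisfies $(Ww)'=(W'-Wg)w$. Integration by parts then shows that $W\nabla Q_0$ is a polynomial. Define $B_0=0$ and
\[
h_nA_n=P_n\nabla Q_n-P_n'Q_n,\qquad h_{n-1}B_n=P_{n-1}\nabla Q_n-P_n'Q_{n-1}.
\]
Applying $\nabla$ to $P_nQ_{n-1}-P_{n-1}Q_n=h_{n-1}$ gives
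\begin{equation}\label{Bg}
h_{n-1}(B_n+g)=P_n\nabla Q_{n-1}-P_{n-1}'Q_n .
\end{equation}
Hence
\begin{equation}\label{Lax}
\begin{pmatrix}P_n'&\nabla Q_n\\P_{n-1}'&\nabla Q_{n-1}\end{pmatrix}
=M_n\begin{pmatrix}P_n&Q_n\\P_{n-1}&Q_{n-1}\end{pmatrix},\qquad
M_n=\begin{pmatrix}-B_n&\beta_nA_n\\-A_{n-1}&B_n+g\end{pmatrix}.
\end{equation}

Write each $Q_i$ as $P_iQ_0$ plus a polynomial, and use $\nabla(P_iQ_0)=P_i'Q_0+P_i\nabla Q_0$. The terms with $Q_0$ cancel in $A_n$, in $B_n$, and in the determinant of the left side of \eqref{Lax}. So $WA_n$, $WB_n$ and $W\det M_n$ are polynomials. At infinity, $A_n=z^{-1}+O(z^{-2})$ and $B_n=-nz^{-1}+O(z^{-2})$. This proves \eqref{ladder} with the stated sums of residues.

Since $\det M_n$ has no double pole at $t_k$,
\[
\beta_nR_{n,k}R_{n-1,k}=r_{n,k}(r_{n,k}-\gamma_k).
\]
When all $R_{n-1,k}\neq0$, this is the first equation of \eqref{rec}. Dividing by $R_{n-1,k}$ and summing over $k$ gives $\beta_n=\beta(\bx_n,\by_n)$.

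The three-term recurrence and \eqref{Bg} give $B_{n+1}+B_n+g=(z-\alpha_n)A_n$. Taking residues, we get
\[
r_{n+1,k}+r_{n,k}-\gamma_k=(t_k-\alpha_n)R_{n,k}.
\]
Summing over $k$ yields $\alpha_n=2n+1+\gamma+\sum_kt_kR_{n,k}$, and the second equation of \eqref{rec} follows.

\end{document}
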